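# Coalgebras Without Universes

Claude

*Autonomous unpublished manuscript*

## Abstract

Toposes are closed under the formation of coalgebras for a Cartesian comonad (Kock and Wraith, 1971). Zwanziger (2023) extended this result to toposes with a universe, for comonads that preserve the universe. Whether a topos with *enough* universes passes them on to the coalgebras of an *arbitrary* Cartesian comonad is a different question. Predicative versions of it were raised by Moerdijk and Palmgren (2002) and van den Berg (2012).

We answer these questions in the negative. From infinitely many inaccessible cardinals, we construct a Boolean topos in which every morphism belongs to a universe, together with a Cartesian comonad whose topos of coalgebras has no universe at all. The first topos is a stratified pseudotopos satisfying collection and the strong axiom of multiple choice. The second admits no stratification and violates even the weak form of that axiom. At the cost of Booleanness, the universes can be destroyed by an idempotent comonad.

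Without large cardinals, we show further that the coalgebras on a strong predicative topos may lack W-types, and that predicative toposes are not closed under Artin glueing.

# Chapter 1

# Introduction

A refinement of the notion of topos is commonly tested against the basic constructions of topos theory. The present work concerns one of these, the construction of the category of coalgebras $\mathcal E^\Box$ for a Cartesian comonad $\Box:\mathcal E\to\mathcal E$. It includes internal presheaves and Artin glueing as special cases, and it accounts for all geometric surjections. We show that it preserves neither the existence of universes, nor the existence of W-types, nor the axiom of multiple choice.

#### Outline

Section 1.1 discusses universes, and Section 1.2 predicative toposes. Section 1.3 lists our results and their limits.

## 1.1 Universes

Zwanziger (2023) calls a topos equipped with a universe in the sense of Streicher (2005) a **display topos**. He shows that $\mathcal E^\Box$ is a display topos whenever $\mathcal E$ is one and $\Box$ takes display maps to display maps. Warren (2007) gives a coalgebra theorem for categories of classes, and Zwanziger (2024) gives one for toposes with a hierarchy of universes. In each case, the comonad is required to respect the given notion of size.

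When there is only one universe, some such requirement is to be expected. When every morphism of $\mathcal E$ lies in a universe, one might hope to remove it by choosing a universe large enough for the comonad. This works for an accessible comonad on a Grothendieck topos, given a proper class of inaccessibles. If it worked in general, any Cartesian comonad on a topos with enough universes would model an S4 modality under which some universe is closed. Relatedly, Moerdijk and Palmgren (2002) left open whether their **stratified pseudotoposes** admit a coalgebra construction (see Zwanziger, 2023, §1.2.1).

Our main theorem shows that the requirement cannot be removed. In the topos of coalgebras that we construct, the objects
$$1,\quad P(1),\quad P(P(1)),\quad\dots$$
do not all occur, even locally, as fibers of any one morphism.

The construction starts from sets of atoms $\mathbb A_0,\mathbb A_1,\dots$ of increasing size. We define a pointed Cartesian functor $H$ that adjoins to $\mathbb A_m$ one fresh atom for each element of $\mathbb A_{m+1}$. Thus, $H$ raises sizes by one step. The functor $X\mapsto X\times HX$ is already a comonad, although its definition involves no iteration of $H$. However, iterating the power object among its coalgebras does iterate $H$.

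## 1.2 Predicative Toposes

Moerdijk and Palmgren (2000) proposed **$\Pi W$-pretoposes** as a predicative counterpart to toposes. These are closed under glueing (van den Berg, 2006, Chapter 3). The dual notion, with M-types in place of W-types, is closed under coalgebras (van den Berg and De Marchi, 2007). We show that $\Pi W$-pretoposes are not closed under coalgebras.

Van den Berg (2012) defines a **predicative topos** to be a $\Pi W$-pretopos satisfying the axiom of multiple choice, and proves closure under sheaves and realizability. The first of his open questions concerns closure under glueing, coalgebras, and filter quotients. We show that the first two fail. The third holds, for a simple reason.

## 1.3 Summary of Contributions

The text contains the following results:

- a Boolean topos with enough universes, and a Cartesian comonad on it whose coalgebras have no universe, admit no stratification, and violate the axiom of multiple choice (Theorem 4.2.3);
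- an idempotent Cartesian comonad on a topos with enough universes whose coalgebras have no universe (Corollary 4.3.2);
- a Cartesian comonad on a strong predicative topos whose coalgebras lack W-types (Theorem 5.2.2);
- a glueing of two toposes with choice that is not a predicative topos (Theorem 6.1.1).

Chapters 3 and 4 assume infinitely many inaccessible cardinals. Chapters 5 and 6 are carried out in ZFC.

None of our comonads acts on a Grothendieck topos. It is consistent that there is no counterexample of that kind (Remark 4.3.3), and we do not determine whether a non-accessible comonad can destroy the universes of a Grothendieck topos.

# Chapter 2

# Preliminaries

## 2.1 Comonads

A functor is **Cartesian** if it preserves finite limits. When $\Box$ is a Cartesian comonad on $\mathcal E$, we write $U:\mathcal E^\Box\to\mathcal E$ for the forgetful functor and $F$ for its right adjoint. If $\mathcal E$ is a topos (resp. a locally Cartesian closed pretopos), then so is $\mathcal E^\Box$ (Johnstone, 2002, §A4.2; van den Berg and De Marchi, 2007, §4). The functor $U$ creates finite limits and colimits, so it preserves and reflects monomorphisms and covers. Since $U$ preserves products, transposition gives
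$$(FY)^A\cong F(Y^{UA}).\tag{2.1}$$

**Proposition 2.1.1.** *Let $H$ be a Cartesian endofunctor of a category $\mathcal E$ with finite limits, and let $\eta:\mathrm{id}\Rightarrow H$ be a natural transformation. Set*
$$\Box X=X\times HX,\qquad \iota=\langle\mathrm{id},\eta\rangle:X\to\Box X .$$
*Then, $\Box$ is a Cartesian comonad, with counit $\varepsilon=\pi_1$ and comultiplication $\delta=\langle \mathrm{id},H\iota\circ\pi_2\rangle$. A coalgebra amounts to a morphism $\gamma:X\to HX$ that factors through $H(X^{\mathrm{fix}})$, where $X^{\mathrm{fix}}\rightarrowtail X$ is the equalizer of $\gamma$ and $\eta$.*

*Proof.* The counit laws follow from $\varepsilon\iota=\mathrm{id}$. Naturality of $\eta$ gives $\delta\iota=\iota_{\Box X}\,\iota$, whence
$$\Box\delta\circ\delta=\langle\delta,H(\delta\iota)\pi_2\rangle=\langle\delta,H(\iota_{\Box X}\,\iota)\pi_2\rangle=\delta_{\Box X}\circ\delta .$$
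A counital morphism $X\to\Box X$ has the form $\xi=\langle\mathrm{id},\gamma\rangle$. It is coassociative just when $H\xi\circ\gamma=H\iota\circ\gamma$. The equalizer of $\xi$ and $\iota$ is $X^{\mathrm{fix}}$, and $H$ preserves it. □

We call the elements of $X^{\mathrm{fix}}$ **fixed**. When $H$ and $\eta$ are identities, a coalgebra is just an object with an idempotent endomorphism.

When $\Gamma:\mathcal E_0\to\mathcal E_1$ is a Cartesian functor between toposes, the **glueing** $\mathrm{Gl}(\Gamma)$ has as objects the triples $(X_0,X_1,s:X_1\to\Gamma X_0)$. It is the topos of coalgebras for the Cartesian comonad
$$(X_0,X_1)\mapsto(X_0,X_1\times\Gamma X_0)\tag{2.2}$$
on $\mathcal E_0\times\mathcal E_1$ (Wraith, 1974).

## 2.2 Universes

**Definition 2.2.1** (Streicher, 2005)**.** *A **universe** in a topos is a class of morphisms $\mathcal D$ that*

- *consists of the pullbacks of a single morphism $p:\mho_\bullet\to\mho$;*
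- *contains all monomorphisms and $\Omega\to1$;*
- *is closed under composition and dependent products.*

*A topos has **enough universes** if each of its morphisms belongs to a universe.*

We will use the following form of the coalgebra theorem.

**Theorem 2.2.2** (Zwanziger, 2023, Corollary 5.2.1)**.** *Let $\mathcal D$ be a universe in a small topos $\mathcal E$, and let $\Box$ be a Cartesian comonad with $\Box\mathcal D\subseteq\mathcal D$. Then, $U^{-1}\mathcal D$ is a universe in $\mathcal E^\Box$.*

A $\Pi W$-pretopos is a locally Cartesian closed pretopos with W-types.

**Definition 2.2.3** (Moerdijk and Palmgren, 2002)**.** *A **class of small maps** in a $\Pi W$-pretopos $\mathcal E$ is a class of morphisms $\mathcal S$ such that*

- *$\mathcal S$ is closed under pullback, finite sums, and descent along covers;*
- *for $g\in\mathcal S$, we have $gf\in\mathcal S$ if and only if $f\in\mathcal S$;*
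- *the members of $\mathcal S$ with codomain $X$ form a sub-$\Pi W$-pretopos of $\mathcal E/X$;*
- *$\mathcal S$ is **represented** by some $p:\mho_\bullet\to\mho$ in $\mathcal S$, meaning that each member of $\mathcal S$ becomes a pullback of $p$ after pullback along some cover.*

*A **stratification** is a chain $\mathcal S_0\subseteq\mathcal S_1\subseteq\cdots$ of such classes, exhausting the morphisms of $\mathcal E$, with $(\mho_n\to1)\in\mathcal S_{n+1}$. A **stratified pseudotopos** is a $\Pi W$-pretopos with a stratification.*

## 2.3 Multiple Choice

We follow the terminology of van den Berg (2012). A commutative square
$$\begin{array}{ccc}D&\xrightarrow{\ q\ }&B\\ {\scriptstyle g}\downarrow&&\downarrow{\scriptstyle f}\\ C&\longrightarrow&A\end{array}$$
is **covering** if $C\to A$ and $D\to C\times_AB$ are covers. In this case, we say that $g$ covers $f$. A class $\mathcal S$ satisfies **collection** if, for every $f:B\to A$ in $\mathcal S$ and every cover $Y\to B$, there is a covering square with $g\in\mathcal S$ in which $q$ factors through $Y$.

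The **axiom of multiple choice** (AMC, also known as WISC) asks that every $f$ occur in a covering square with the following internal property. For each $a\in A$ and each cover $e:Y\to B_a$, there are $c\in C_a$ and $t:D_c\to Y$ with $et=q|_{D_c}$.

The **strong** axiom (SAMC) is the original axiom of Moerdijk and Palmgren (2002), and it implies AMC. A **(strong) predicative topos** is a $\Pi W$-pretopos satisfying (S)AMC. We need only the following criteria for SAMC.

**Proposition 2.3.1** (van den Berg, 2012, §§3–4)**.** *A $\Pi W$-pretopos satisfies SAMC under either of the following conditions:*

1. *it has enough projectives, and the projectives are closed under pullbacks;*
2. *every morphism belongs to a represented, pullback-stable class that satisfies collection and contains each morphism covered by one of its members.*

To refute AMC, we use the following consequence of it.

**Lemma 2.3.2.** *Suppose that AMC holds, and let $X$ be an object. Then, there is an object $D$ with the following property. For every cover $e:Y\to X$, there are a cover $C'\to1$, a subobject $D'\rightarrowtail C'\times D$, and a morphism $t:D'\to Y$, such that*
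$$\langle\pi_1,et\rangle:D'\to C'\times X$$
*is a cover.*

*Proof.* Apply AMC to $X\to1$. Given $e$, let $C'$ be the object of pairs $(c,t)$ with $c\in C$, $t:D_c\to Y$, and $et=q|_{D_c}$. By the internal property, $C'\to 1$ is a cover. Set $D'=C'\times_CD$, and let $t:D'\to Y$ be evaluation. The displayed morphism is a pullback of the cover $D\to C\times X$. □

# Chapter 3

# A Topos with Enough Universes

We construct the topos on which our main comonad will act. It is an increasing union of permutation models in the style of Fraenkel and Mostowski.

Throughout Chapters 3 and 4, let $\kappa_0<\kappa_1<\cdots$ be strongly inaccessible cardinals, with supremum $\lambda$.

## 3.1 The Topos

Fix disjoint sets $\mathbb A_m$ with $|\mathbb A_m|=\kappa_m$. Let $\mathbb A$ be their union, and write $\mathbb A_{<n}$ and $\mathbb A_{\geq n}$ for the evident partial unions. Let
$$\mathbb G=\prod_m\mathrm{Sym}(\mathbb A_m)=\mathbb G_{<n}\times\mathbb G_{\geq n}.$$
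Note that $|\mathbb G_{<n}|<\kappa_n$.

We call $S\subseteq\mathbb A$ **thin** if it meets only finitely many $\mathbb A_m$ and $|S\cap\mathbb A_m|<\kappa_m$ for all $m$. We write $\mathrm{Fix}(S)\leq\mathbb G$ for its pointwise stabilizer. A thin set $S$ **supports** an element of a $\mathbb G$-set if $\mathrm{Fix}(S)$ fixes that element.

**Definition 3.1.1.** *Let $\mathcal E_n$ be the category of $\mathbb G$-sets $X$ such that*

- *$|X|<\lambda$;*
- *every element of $X$ has a support;*
- *$\mathbb G_{\geq n}$ acts trivially.*

*Let $\mathcal E=\bigcup_n\mathcal E_n$.*

We take underlying sets in $V_\lambda$, so that $\mathcal E$ is small. Supports of elements of objects of $\mathcal E_n$ can always be chosen inside $\mathbb A_{<n}$.

The category $\mathcal E_n$ consists of the continuous actions of a topological group on sets of size below the strong limit cardinal $\lambda$. It is thus a Boolean topos with a natural numbers object $N$ (see Mac Lane and Moerdijk, 1992, §III.9). Finite limits and colimits are computed on underlying sets, $\Omega=2$, and $Y^X$ consists of the functions that have a support under conjugation. These descriptions do not depend on $n$. Hence, the inclusions $\mathcal E_n\subseteq\mathcal E_{n+1}$ are logical, and $\mathcal E$ is a Boolean topos with a natural numbers object.

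**Lemma 3.1.2.** *Let $Z\in\mathcal E_r$, let $T$ be a subset of $Z$ with $|T|<\kappa_n$, and let $S_0\subseteq\mathbb A_{<r}$ be thin. Then, there is a thin $S$ with $S_0\subseteq S\subseteq\mathbb A_{<r}$ such that $\mathrm{Fix}(S)\cap\mathbb G_{\geq n}$ fixes $T$ pointwise. For this $S$, we have $|\mathrm{Fix}(S)\cdot T|<\kappa_n$.*

*Proof.* Choose a support in $\mathbb A_{<r}$ for each element of $T$, and add to $S_0$ the parts of these supports that lie in $\mathbb A_{\geq n}$. The result is thin, because each $\kappa_m$ with $m\geq n$ is regular and exceeds $|T|$. The group $\mathrm{Fix}(S)$ is the product of its intersections with $\mathbb G_{<n}$ and $\mathbb G_{\geq n}$, so $|\mathrm{Fix}(S)\cdot T|\leq|\mathbb G_{<n}|\cdot|T|<\kappa_n$. □

## 3.2 Its Universes

Let $\mathcal S_n$ be the class of morphisms of $\mathcal E$ all of whose fibers have size below $\kappa_n$.

Call a subgroup of $\mathbb G$ **$n$-open** if it contains $\mathrm{Fix}(S)$ for some thin $S\subseteq\mathbb A_{<n}$. Consider the pairs $(V,Y)$ in which $V$ is $n$-open and $Y$ is a $V$-set, with $n$-open stabilizers, whose underlying set is a cardinal below $\kappa_n$. There are $\kappa_n$ such pairs. We define
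$$p_n:\mho_{n\bullet}\to\mho_n\qquad\text{as}\qquad\coprod_{(V,Y)}\big(\mathbb G\times_VY\to\mathbb G/V\big).$$
This morphism lies in $\mathcal E_n\cap\mathcal S_n$, and $|\mho_n|=\kappa_n$. Let $\mathcal D_n$ be the class of its pullbacks in $\mathcal E$. By decomposing codomains into orbits, we see that
$$\mathcal E_n\cap\mathcal S_n\subseteq\mathcal D_n.\tag{3.1}$$

**Proposition 3.2.1.** *The classes $\mathcal D_0\subseteq\mathcal D_1\subseteq\cdots$ are universes containing $N\to1$. They exhaust the morphisms of $\mathcal E$, and $(\mho_n\to1)\in\mathcal D_{n+1}$.*

*Proof.* By (3.1), $\mathcal D_n$ contains $N\to1$, $\Omega\to1$, and $\top:1\to\Omega$, and hence all monomorphisms.

A composable pair of members of $\mathcal D_n$ is a pullback of the generic such pair, whose base is $\sum_{u\in\mho_n}\mho_n^{\,p_n^{-1}(u)}$. The composite and the dependent product of the generic pair lie in $\mathcal E_n$, since the inclusion of $\mathcal E_n$ is logical. They lie in $\mathcal S_n$, since $\kappa_n$ is inaccessible. So, they lie in $\mathcal D_n$, which is therefore a universe.

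The remaining claims follow from (3.1). □

**Proposition 3.2.2.** *The classes $\mathcal S_n$ form a stratification of $\mathcal E$, and each satisfies collection. Moreover, $\mathcal E$ satisfies SAMC.*

*Proof.* The first two conditions of Definition 2.2.3 hold by inspection of fibers. The fibers of an exponential in $\mathcal E/X$ are sets of functions between fibers. Thus, the members of $\mathcal S_n$ over $X$ form a logical subtopos of $\mathcal E/X$ containing $N$. This subtopos is closed under W-types, as these are constructed from the topos structure and $N$ (Moerdijk and Palmgren, 2000).

To see that $p_n$ represents $\mathcal S_n$, let $f:Y\to X$ lie in $\mathcal E_r\cap\mathcal S_n$. For each $x\in X$, apply Lemma 3.1.2 to the fiber $Y_x$ and a support of $x$. With the resulting $S$, set
$$V_x=\mathrm{Fix}(S),\qquad V=\mathrm{Fix}(S\cap\mathbb A_{<n}).$$
The action of $V_x$ on $Y_x$ extends to $V$, with $\mathbb G_{\geq n}$ acting trivially. The pullback of $f$ along the morphism $\mathbb G/V_x\to X$ determined by $x$ is then also a pullback of $\mathbb G\times_VY_x\to\mathbb G/V$. The object $\coprod_x\mathbb G/V_x$ lies in $\mathcal E_r$ and covers $X$, as required.

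For collection, suppose also given a cover $Z\to Y$, which we may assume to lie in $\mathcal E_r$. For each $x$, choose a set $T\subseteq Z$ containing one preimage of each element of $Y_x$. Apply Lemma 3.1.2 to $T$ and a support of $x$, and set $V_x=\mathrm{Fix}(S)$ and $T_x=V_x\cdot T$. Then,
$$\coprod_x\big(\mathbb G\times_{V_x}T_x\to\mathbb G/V_x\big)$$
lies in $\mathcal S_n$ and covers $f$ through $Z$.

The $\mathcal S_n$ exhaust the morphisms of $\mathcal E$, and $|\mho_n|<\kappa_{n+1}$. Finally, a morphism covered by a member of $\mathcal S_n$ lies in $\mathcal S_n$, so Proposition 2.3.1(2) applies. □

# Chapter 4

# A Topos of Coalgebras Without Universes

We define a pointed Cartesian endofunctor $H$ of $\mathcal E$ and study the comonad that it induces.

The functor is a directed union of reduced powers, as in the analysis of Cartesian functors on sets by Blass (1976). Its definition imitates an iterated ultrapower (see Kunen, 1970), with the filter of co-thin subsets of $\mathbb A_m$ in place of a measure on $\kappa_m$.

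**Outline** Section 4.1 constructs the comonad. Section 4.2 proves the main theorem. Section 4.3 draws consequences for modalities.

## 4.1 The Comonad

Let $K$ be the set of all functions $k:\{*\}\cup\mathbb A_{\geq1}\to\mathbb A$ such that
$$k(*)\in\mathbb A_0\qquad\text{and}\qquad k(\mathbb A_{m+1})\subseteq\mathbb A_m\ \text{ for all }m.$$
The group $\mathbb G$ acts on $K$ by conjugation, fixing $*$. This $\mathbb G$-set is not an object of $\mathcal E$.

For finite $s\subseteq\mathbb A_{\geq1}$ and thin $S$, let
$$K(s,S)=\{k\in K\mid k\text{ is injective on }s\text{ and }k(s)\cap S=\emptyset\}.$$
These sets are nonempty and downward directed, and they are permuted by $\mathbb G$. They therefore generate a proper, invariant filter on $K$. The phrase **almost all** refers to this filter. Note that the filter places no constraint on $k(*)$.

**Definition 4.1.1.** *Let $X\in\mathcal E$. A function $f:K\to X$ is **admissible** if*

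- *there is a finite $s\subseteq\mathbb A_{\geq1}$ such that $f(k)$ depends only on the restriction of $k$ to $\{*\}\cup s$;*
- *$f$ has a support under conjugation.*

*Let $HX$ be the $\mathbb G$-set of admissible functions, modulo equality at almost all $k$. Let $\eta:X\to HX$ send each element to the class of the constant function at that element.*

**Lemma 4.1.2.** *If $n\geq1$ and $X\in\mathcal E_n$, then $HX\in\mathcal E_{n+1}$.*

*Proof.* Let $f$ be admissible, with finite set $s$ and support $S\supseteq s$. Write
$$s'=s\cap\mathbb A_{<n+1},\qquad s''=s\cap\mathbb A_{\geq n+1}.$$
Any $k\in K$ takes $\{*\}\cup s'$ into $\mathbb A_{<n}$, and $s''$ into $\mathbb A_{\geq n}$.

Suppose that $k,k'\in K(s'',S)$ agree on $\{*\}\cup s'$. There is a $g\in\mathrm{Fix}(S)\cap\mathbb G_{\geq n}$ with $g(k(b))=k'(b)$ for all $b\in s''$. Since $g$ fixes $s$ and $\mathbb A_{<n}$ pointwise, $g\cdot k$ agrees with $k'$ on $\{*\}\cup s$. Since $g$ fixes $f$ and acts trivially on $X$, we have
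$$f(k')=f(g\cdot k)=g\cdot f(k)=f(k).$$

Hence, $f$ agrees on $K(s'',S)$ with a unique function $f'$ that depends only on the restriction to $\{*\}\cup s'$. By uniqueness, $S$ supports $f'$. Moreover, $f'$ is fixed by $\mathbb G_{\geq n+1}$, because that group moves neither the relevant coordinates, nor their values, nor any element of $X$. There are at most $\kappa_n\cdot|X|^{\kappa_{n-1}}<\lambda$ such functions $f'$. □

**Lemma 4.1.3.** *The functor $H:\mathcal E\to\mathcal E$ is Cartesian, $\eta$ is a natural monomorphism, and $H\emptyset=\emptyset$.*

*Proof.* The functor acts by composition, and it clearly preserves finite products and monomorphisms. The claims about $\eta$ and $\emptyset$ hold because the filter is proper.

For equalizers, suppose that an admissible $f:K\to X$ lands in a subobject $X'$ at almost all $k$. Then, $X'$ has an element $x_0$. Replacing all values of $f$ outside $X'$ by $x_0$ gives an admissible function into $X'$ with the same class. □

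For $b\in\mathbb A_{m+1}$, define $\mathrm{ev}_b:K\to\mathbb A_m$ by $\mathrm{ev}_b(k)=k(b)$.

**Lemma 4.1.4.** *There are monomorphisms $\mathbb A_{m+1}\rightarrowtail H\mathbb A_m$ and $\mathbb A_0\rightarrowtail H2$ in $\mathcal E$.*

*Proof.* We have $g\cdot\mathrm{ev}_b=\mathrm{ev}_{g(b)}$, so $\mathrm{ev}_b$ is admissible and $b\mapsto[\mathrm{ev}_b]$ is equivariant. It is injective because, for $b\neq b'$, almost all $k$ satisfy $k(b)\neq k(b')$.

Similarly, send $a\in\mathbb A_0$ to the class of the characteristic function of $\{k\mid k(*)=a\}$. This is equivariant. It is injective because $k(*)$ takes every value in $\mathbb A_0$ on each $K(s,S)$. □

For the rest of this chapter, $\Box$ denotes the Cartesian comonad $X\mapsto X\times HX$ given by Proposition 2.1.1.

## 4.2 Main Theorem

In this section, $\Omega$ and $P$ denote the subobject classifier and power objects of $\mathcal E^\Box$.

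**Lemma 4.2.1.** *There is a monomorphism $F2\rightarrowtail\Omega^3$.*

*Proof.* The coalgebra $F2$ is $2\times H2$, with $\gamma(i,h)=H\iota(h)$. Let
$$I=\iota(2)=\{(0,\eta0),(1,\eta1)\},$$
and consider
$$T_0=I\cup(\{0\}\times H2),\qquad T_1=I\cup(\{1\}\times H2),\qquad T_2=2\times\{\eta1\}.$$
The first two are subcoalgebras, because $\gamma$ factors through $HI$. So is the third, because $\gamma(i,\eta1)=\eta(1,\eta1)$.

Let $r_1,r_2:R\rightrightarrows F2$ be the kernel pair of the morphism $F2\to\Omega^3$ classifying these three subobjects. Elements related by $R$ belong to the same $T_j$. We show that such elements are equal.

Let $\sigma:2\times H2\to2$ be the characteristic function of $T_2$ in $\mathcal E$. Then, $\sigma r_1=\sigma r_2$. Since $r_1$ and $r_2$ are morphisms of coalgebras, it follows that
$$H\sigma\circ\gamma\circ r_1=H\sigma\circ\gamma\circ r_2 .$$
But $\sigma\iota=\mathrm{id}$, so $H\sigma(\gamma(i,h))=h$. Related elements thus have the same second coordinate.

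Suppose, finally, that $(0,h)$ and $(1,h)$ are related. Then, $(1,h)\in T_0$, which gives $h=\eta1$. Likewise, $(0,h)\in T_1$, which gives $h=\eta0$. This is impossible. □

**Lemma 4.2.2.** *The cardinals $|UP^j(1)|$, for $j\in\mathbb N$, are unbounded in $\lambda$.*

*Proof.* Set $Z_0=F2$ and $Z_{n+1}=(F2)^{Z_n}$. We claim that $\mathbb A_n$ embeds in $UZ_n$.

For $n=0$, this follows from Lemma 4.1.4. For the inductive step, let $W=2^{UZ_n}$, so that $UZ_{n+1}\cong W\times HW$ by (2.1). Singletons give $\mathbb A_n\rightarrowtail UZ_n\rightarrowtail W$. We obtain
$$\mathbb A_{n+1}\rightarrowtail H\mathbb A_n\rightarrowtail HW\rightarrowtail W\times HW,$$
where the last morphism pairs with the empty subset. In particular, $|UZ_n|\geq\kappa_n$.

In any topos, the objects that embed in some $P^j(1)$ are closed under finite products and exponentials, by means of singletons, Kuratowski pairs, and graphs. By Lemma 4.2.1, these objects include $F2$, and hence each $Z_n$. □

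**Theorem 4.2.3.** *The Boolean topos $\mathcal E$ has enough universes, is a stratified pseudotopos with collection, and satisfies SAMC. For the Cartesian comonad $\Box$ on $\mathcal E$, the following hold.*

1. *The topos $\mathcal E^\Box$ has no universe.*
2. *No class of small maps in $\mathcal E^\Box$ contains $\Omega\to1$. In particular, $\mathcal E^\Box$ admits no stratification.*
3. *AMC fails in $\mathcal E^\Box$.*

*Proof.* The claims about $\mathcal E$ are Propositions 3.2.1 and 3.2.2.

For (1) and (2), suppose given a universe, or a class of small maps containing $\Omega\to1$, with generic or representing morphism $p:\mho_\bullet\to\mho$. In either case, the class contains every $P^j(1)\to1$. So, for each $j$, there is a cover $C\to1$ such that $C\times P^j(1)\to C$ is a pullback of $p$. Applying $U$ and taking the fiber over an element of $UC$, we obtain
$$|UP^j(1)|\leq|U\mho_\bullet|<\lambda .$$
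This contradicts Lemma 4.2.2.

For (3), let $X$ be the coalgebra on $\{0,1\}$ with $\gamma(0)=\gamma(1)=\eta0$. Suppose that $D$ is as in Lemma 2.3.2, and choose $n$ with $|UD|<\kappa_n$. Let $Y$ be the object $\mathbb A_n+\mathbb A_{n+1}$, equipped with
$$\gamma(a)=\eta a\quad(a\in\mathbb A_n),\qquad\gamma(b)=[\mathrm{ev}_b]\quad(b\in\mathbb A_{n+1}).$$
This is a coalgebra, since $\gamma$ lands in $H\mathbb A_n$ and the elements of $\mathbb A_n$ are fixed. Sending $\mathbb A_n$ to $0$ and $\mathbb A_{n+1}$ to $1$ defines a cover of coalgebras $e:Y\to X$. Let $C'$, $D'$, and $t$ be as provided by Lemma 2.3.2.

The coalgebra $C'$ is nonempty, and its structure map lands in $H(C'^{\,\mathrm{fix}})$. Since $H\emptyset=\emptyset$, there is a fixed element $c\in C'$. The fiber $D'_c$ has size below $\kappa_n$, so the set
$$S=t(D'_c)\cap\mathbb A_n$$
is thin.

Choose $d\in D'$ over $(c,1)\in C'\times X$. Then, $b=t(d)$ lies in $\mathbb A_{n+1}$. Write $\gamma(d)=[f]$. Since $\pi_1$ and $t$ are morphisms of coalgebras, almost all $k$ satisfy
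$$\pi_1(f(k))=c\qquad\text{and}\qquad t(f(k))=k(b).$$
Thus, $k(b)\in S$ for almost all $k$. But $k(b)\notin S$ for all $k\in K(\{b\},S)$, and the filter is proper. This is a contradiction. □

## 4.3 Corollaries

**Corollary 4.3.1.** *No universe in $\mathcal E$ is preserved by $\Box$.*

*Proof.* From Theorems 2.2.2 and 4.2.3(1). □

The comonads used in cohesive type theory are idempotent. This additional hypothesis does not help.

**Corollary 4.3.2.** *There is a topos with enough universes, and an idempotent Cartesian comonad on it, whose topos of coalgebras has no universe.*

*Proof.* We use the topos $\mathrm{Gl}(\Box)$, obtained by glueing along the underlying functor of $\Box$.

Given a morphism $(f_0,f_1)$ of $\mathrm{Gl}(\Box)$, choose $n$ with $f_0\in\mathcal D_n$, and then $m$ with $f_1,\Box p_n\in\mathcal D_m$. Since $\Box$ preserves pullbacks, $\Box\mathcal D_n\subseteq\mathcal D_m$. The comonad (2.2) therefore preserves the universe $\mathcal D_n\times\mathcal D_m$ in $\mathcal E\times\mathcal E$. By Theorem 2.2.2, $(f_0,f_1)$ belongs to a universe.

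Now, consider the Cartesian functor
$$i:\mathcal E^\Box\to\mathrm{Gl}(\Box),\qquad(A,\xi:A\to\Box A)\mapsto(A,A,\xi).$$
A morphism $iA\to(X_0,X_1,s)$ is a pair $(f_0,f_1)$ with $sf_1=\Box f_0\circ\xi$. This equation forces $f_0=\varepsilon sf_1$. So, such a morphism amounts to an $f_1:A\to X_1$ for which $sf_1$ is a morphism of coalgebras $A\to FX_0$.

It follows that $i$ is full and faithful. It also follows that $i$ has a right adjoint $R$, where $R(X_0,X_1,s)$ is the pullback of
$$FX_1\xrightarrow{\ Fs\ }F\Box X_0\xleftarrow{\ \delta\ }FX_0 .$$
Thus, $iR$ is an idempotent Cartesian comonad whose category of coalgebras is equivalent to $\mathcal E^\Box$. □

**Remark 4.3.3.** *Adámek et al. (2001) show it to be consistent that every Cartesian functor from a presheaf category to $\mathbf{Set}$ is a small colimit of representables. Under that hypothesis, every Cartesian comonad on a Grothendieck topos is accessible, as one sees by composing with sheafification and evaluation. Its coalgebras then form a Grothendieck topos.*

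# Chapter 5

# A Pretopos of Coalgebras Without W-Types

A topos with a natural numbers object has W-types, and this property passes to coalgebras. To destroy W-types, we must therefore leave toposes. We construct a category of coalgebras containing a relation that has no accessible part.

## 5.1 Tame Functors

Let $L$ be the linear order
$$0<1<2<\cdots<2^*<1^*<0^*,$$
and let $J_r$ be the interval $[r,r^*]$. Write $l\prec l'$ if either $l<l'$, or $l=l'$ and $l$ is unstarred. For $l\neq0^*$, let $\sigma l$ be the least $l'$ with $l\prec l'$. Explicitly,
$$\sigma(r)=r,\qquad\sigma((r+1)^*)=r^*.$$

We define two partial orders on $L\times\mathbb N$:

- in $\mathbf Q_0$, we have $(l,n)\leq(l',n')$ if $n=n'$ and $l\leq l'$;
- in $\mathbf Q$, we have, in addition, $(l,n)\leq(l',n')$ if $n<n'$ and $l\prec l'$.

**Definition 5.1.1.** *A functor $X:\mathbf Q_0\to\mathbf{Set}$ is **$r$-tame** if $X(l,n)\to X(l',n)$ is bijective for all $n$ and all $l\leq l'$ in $J_r$. It is **tame** if it is $r$-tame for some $r$. We write $\mathcal T$ for the full subcategory of $\mathbf{Set}^{\mathbf Q_0}$ on the tame functors.*

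**Proposition 5.1.2.** *The category $\mathcal T$ is a strong predicative topos.*

*Proof.* The $r$-tame functors are closed under all limits and colimits in $\mathbf{Set}^{\mathbf Q_0}$.

They are also closed under dependent products. Indeed, let $C\to B\to A$ be morphisms of $r$-tame functors. An element of the dependent product over $a\in A(l,n)$ is a compatible family, indexed by $l'\geq l$, of sections of $C\to B$ over the fiber of $B$ at the image of $a$ in $A(l',n)$. When $l\in J_r$, the section at $r^*$ determines unique compatible sections at all $l'\in[l,r^*]$. So, the transition map from $l$ to $r^*$ is bijective.

A W-type in $\mathbf{Set}^{\mathbf Q_0}$ is obtained by transfinite iteration of its polynomial functor, starting from $0$. Hence, the $r$-tame functors are closed under W-types. Their increasing union $\mathcal T$ is therefore a $\Pi W$-pretopos.

Call a tame functor **free** if all its transition maps are injective. By tameness, each element of a free functor has an earliest preimage, so a free functor is a sum of representables and is projective. An $r$-tame $X$ is covered by the sum of the representables at its elements $x\in X(l,n)$ with $l\leq r$ or $l>r^*$. This sum is $r$-tame and free. Retracts of free functors are free, so the projectives of $\mathcal T$ are exactly the free functors. These are closed under pullbacks, and Proposition 2.3.1(1) applies. □

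The inclusion $\mathbf Q_0\to\mathbf Q$ is bijective on objects, so restriction along it is comonadic. The resulting Cartesian comonad on $\mathbf{Set}^{\mathbf Q_0}$ is computed by right Kan extension:
$$(\Box X)(l,n)=X(l,n)\times\prod_{n'>n}X(\sigma l,n'),$$
where the second factor is omitted for $l=0^*$.

Since $\sigma(J_{r+1})\subseteq J_r$, this comonad takes $r$-tame functors to $(r+1)$-tame functors. It thus restricts to a Cartesian comonad on $\mathcal T$. The category $\mathcal T^\Box$ is the full subcategory of $\mathbf{Set}^{\mathbf Q}$ on the functors with tame restriction.

## 5.2 The Missing W-Type

The following consequence of W-types is standard.

**Lemma 5.2.1.** *Let $R\rightarrowtail X\times X$ be a relation in a $\Pi W$-pretopos. For $S\rightarrowtail X$, set*
$$\Phi(S)=\{x\mid\forall y.\ (y,x)\in R\Rightarrow y\in S\}.$$
*Then, there is a least subobject $S$ with $\Phi(S)\leq S$.*

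*Proof.* Let $r_1,r_2:R\to X$ be the projections. In a $\Pi W$-pretopos, every dependent polynomial endofunctor has an initial algebra (Gambino and Hyland, 2004). Let $W\to X$ be the initial algebra for the endofunctor $\Pi_{r_2}r_1^*$ of the slice over $X$. On subobjects of $X$, this endofunctor is $\Phi$. It thus suffices to show that $W\to X$ is monic.

Reasoning internally, let $W'\subseteq W$ consist of the elements that are equal to every element of their fiber. Suppose that $w=\sup(f)$ and that all values of $f$ lie in $W'$. Any $w'$ in the fiber of $w$ has the form $\sup(f')$, by Lambek's lemma, and then $f'=f$. So, $W'$ is a subalgebra, and $W'=W$. □

**Theorem 5.2.2.** *The category $\mathcal T^\Box$ does not have all W-types. Hence, $\Pi W$-pretoposes are not closed under coalgebras for a Cartesian comonad, even when the base is a strong predicative topos.*

*Proof.* Let $X$ be the constant functor at $\mathbb N$, and define a tame relation on it by
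$$R(l,n)=\{(j+1,j)\mid j<n\}.$$
For a subfunctor $S\subseteq X$, we compute $\Phi(S)$ in $\mathbf{Set}^{\mathbf Q}$ by Kripke semantics. We have $j\in\Phi(S)(l,n)$ if and only if both of the following hold:

(a) if $j<n$, then $j+1\in S(l,n)$;

(b) if $l\neq0^*$, then $j+1\in S(\sigma l,n')$ for all $n'>\max(n,j)$.

If $S$ is $r$-tame, then $\Phi(S)$ is $(r+1)$-tame. Since $\mathcal T^\Box$ is full and closed under finite limits in $\mathbf{Set}^{\mathbf Q}$, this formula also computes $\Phi$ in $\mathcal T^\Box$. Call $S$ **closed** if $\Phi(S)\leq S$.

For $r\in\mathbb N$, let $S_r(l,n)$ be $\mathbb N$ when $l\geq r$, and empty otherwise. This subfunctor is tame. It is closed, since (b) fails whenever $l<r$. A least closed tame subobject would therefore be empty at every unstarred $l$.

On the other hand, any closed $S$ satisfies $S(r^*,n)=\mathbb N$ for all $r$ and $n$. We show this by induction on $r$. Condition (b) holds at $r^*$, vacuously when $r=0$ and by the inductive hypothesis otherwise. So, $S(r^*,n)$ contains every $j\geq n$. By (a) and downward induction, it contains every $j<n$ as well.

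A least closed tame subobject would thus be empty at $r$ and nonempty at $r^*$, for every $r$. No such functor is tame. By Lemma 5.2.1, $\mathcal T^\Box$ is not a $\Pi W$-pretopos. As it is a locally Cartesian closed pretopos, some W-type is missing. □

# Chapter 6

# Glueing and Filter Quotients

We treat the two remaining constructions in the question of van den Berg (2012, §8).

## 6.1 Glueing

Glueing preserves W-types (van den Berg, 2006). It also preserves the existence of enough universes, by the argument of Corollary 4.3.2. It does not preserve multiple choice.

**Theorem 6.1.1.** *There is a Cartesian functor between well-pointed toposes with natural numbers objects and the axiom of choice whose glueing violates AMC. Hence, neither predicative toposes nor strong predicative toposes are closed under glueing.*

*Proof.* Let $\mathcal M$ be the category of sets of a countable elementary substructure of $V_{\omega+\omega}$, and let $\Gamma:\mathcal M\to\mathbf{Set}$ be its global sections functor. Both toposes satisfy SAMC, by Proposition 2.3.1(1).

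In $\mathrm{Gl}(\Gamma)$, let $X=(1,\mathbb N,!)$, and suppose that $D=(D_0,D_1,s)$ is as in Lemma 2.3.2. Since $\mathcal M$ is countable, there is a surjection $y:\mathbb N\to\Gamma(PD_0)$. Let $Y=(PD_0,\mathbb N,y)$. The morphism $e=(!,\mathrm{id}):Y\to X$ is a cover, so we obtain $C'$, $D'$, and $t$.

Choose $c\in C'_1$, with image $c_0\in\Gamma C'_0$. Let $B$ be the fiber of $D'_0$ over $c_0$, which is a subobject of $D_0$. For each $j\in\mathbb N$, there is some $d\in D'_1$ over $(c,j)$. Its image in $\Gamma D'_0$ is a global element of $B$ that $t_0$ sends to $y(j)$.

Thus, $t_0:B\to PD_0$ is surjective on global elements, and hence is a cover in $\mathcal M$. This contradicts Cantor's theorem in $\mathcal M$. □

## 6.2 Filter Quotients

**Proposition 6.2.1.** *Predicative toposes are closed under filter quotients.*

*Proof.* A filter quotient of $\mathcal C$ is the filtered colimit of the slices $\mathcal C/u$, as $u$ ranges over a filter of subterminal objects. The transition functors are pullback functors, which preserve the structure of a $\Pi W$-pretopos (Moerdijk and Palmgren, 2000). Every finite diagram in the colimit comes from some slice, so the colimit inherits this structure.

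Represent a morphism of the colimit by $f:B\to A$ in $\mathcal C$, and choose a square for $f$ as in AMC. Stated externally, the property of this square is as follows. For every $Z\to A$ and every cover $Y\to Z\times_AB$, there are a cover $Z'\to Z$, a morphism $Z'\to C$ over $A$, and a morphism $Z'\times_CD\to Y$ over $Z\times_AB$.

Any such $Z$ and $Y$ in the colimit come from some slice, in which $Y\to Z\times_AB$ is already a cover. The required data exist in that slice, and they map to the colimit. □

### Comparison to Other Work

Failures of AMC were already known in models of ZF (van den Berg, 2012, §5) and in a topos of continuous actions of a large group (Roberts, 2015). Theorems 4.2.3 and 6.1.1 show that such a failure can be produced by a single coalgebra construction, starting from a topos in which the axiom holds.
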